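\documentclass[onecolumn,amsmath,amssymb,prd,nofootinbib]{revtex4}

\def\az{a_0}
\def\haz{\hat a_0}
\def\lz{\ell_0}
\def\fm{\varepsilon}
\def\f{\phi}
\def\z{\zeta}
\def\k{\kappa}
\def\E{\mathcal{E}}
\def\vx{{\bf x}}
\def\vp{{\bf p}}
\def\ve{{\bf e}}
\def\vU{{\bf U}}
\def\grad{\vec\nabla}
\def\div{\vec\nabla\cdot}

\begin{document}

\title{MOND from the microscopics of a brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Milgrom's brane-world picture of MOND, the gravitational potential is the displacement of a brane along a preferred direction in a flat embedding space. The brane energy has to be cubic in the slope for small slopes, and quadratic for large ones. So far this has been assumed; here I derive it from a mechanical model. The brane is made of columns that touch one another and can slide along the preferred direction, and the gap around each contact is bridged by relaxed elastic cords, which may be ordinary Hookean springs. I find that: a. On a $d$-dimensional brane ($2\le d\le4$) a contact has energy $\propto|h|^{(d+3)/2}$ for small slip $h$. This is the scale-invariant, deep-MOND power precisely when $d=3$. Hooke's law gives the Newtonian limit at large slip. b. For a wide class of cord laws and of random isotropic networks, the brane has a unique, stable equilibrium, whose continuum limit obeys the Bekenstein-Milgrom equation, with both MOND limits, for sources of any shape. c. The interpolating function becomes calculable, and is given in closed form for two cord laws. d. If light is confined to a spherical brane of radius $\lz$ in the way that matter is, its observed deflection fixes the force per unit mass in the embedding space at $c^2/2\lz$. The contact geometry then determines $\az\lz/c^2$, which is $1/3$ and $1/6$ in the two simplest examples. The model is classical, and is not a relativistic theory.
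\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}
MOND \cite{milgrom83} attributes the mass discrepancies in galactic systems to a departure from standard dynamics at accelerations below $\az\approx1.2\times10^{-8}\,{\rm cm\,s^{-2}}$ (see Ref.~\cite{fm12} for a review). Newtonian dynamics hold far above $\az$. Far below it, in the deep-MOND limit (DML), the dynamics are scale invariant \cite{milgrom09}. The first complete nonrelativistic theory with these properties, AQUAL \cite{bm84}, has the field equation
\begin{equation}
\div[\mu(|\grad\f|/\az)\grad\f]=4\pi G\rho,\qquad \mu(x\ll1)\approx x,\qquad \mu(x\gg1)\approx1. \label{aqual}
\end{equation}
Its DML Lagrangian, $\propto|\grad\f|^3$, is conformally invariant; in $d$ space dimensions the invariant power is $d$ \cite{milgrom97}.

This cubic term is the main obstacle to deriving eq.~(\ref{aqual}) from something simpler. It is not analytic in $\grad\f$, and the quadratic term that would ordinarily dominate it has to be absent. In the dipolar-medium approach the internal force of the dipoles is chosen so as to produce it \cite{blanchet07,blt09}. In the superfluid approach it is built into the equation of state, and further terms are needed for stability \cite{bk15}. Thermodynamic and elastic-response arguments \cite{pa12,verlinde17} are formulated, in the first place, for spherical systems.

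Milgrom \cite{milgrom02,milgrom18} has proposed that our space is a brane in a four-dimensional Euclidean space $\E$, in which a potential $\fm$ singles out a direction $\vU$. Masses are pushed along $\vU$ with a force $\haz$ per unit mass, and indent the brane. The indentation $\z(\vx)$ acts as the gravitational potential, and its slope, $Z=|\grad\z|$, is the gravitational acceleration in units of $\haz$. Equation (\ref{aqual}) follows if the brane has an energy density $F(Z)$ with
\begin{equation}
F(Z\ll1)\approx\tfrac23K\k Z^3,\qquad F(Z\gg1)\approx KZ^2, \label{want}
\end{equation}
apart from a constant. The picture also suggests why $\az$ is of order $c^2/\lz$, with $\lz$ the radius of the brane. But eq.~(\ref{want}) is postulated there. Reference \cite{milgrom18} singles out a microscopic explanation of its first half as a major open problem, and a recent review \cite{white26} still presents the derivation of AQUAL from this picture as a hope.

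Here I give such an explanation, in a model whose elements have no MOND-like property of their own. The idea is simple. A relaxed cord offers no linear resistance to a sideways displacement $h$ of its ends. It becomes fully engaged only when $h$ exceeds its length $s$, and its energy is then $\propto h^2$. Near the point where two convex bodies touch in three dimensions, the gap widths $s$ are distributed uniformly. So the number of engaged cords is $\propto|h|$ and their energy is $\propto|h|^3$, until all are engaged and the energy becomes quadratic.

The ingredients are borrowed from mechanics. The distribution of gaps is that of Derjaguin's approximation \cite{derjaguin34}. The closest precedent I know is the Winkler model of contact, in which a paraboloid pressed into a bed of springs stores an energy cubic in the depth \cite{johnson85}. Stiffening by the gradual recruitment of fibers is familiar in biomechanics \cite{lanir83}, and media with no linear stiffness are known as sonic vacua \cite{nesterenko01}. The passage from a random network to a continuum rests on a theorem of Alicandro, Cicalese, and Gloria \cite{acg11}. What is new, to my knowledge, is the resulting derivation of AQUAL, and of its interpolating function, from a stable microscopic energy.

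In Sec.~\ref{model}, I define the model and derive eqs.~(\ref{aqual}) and (\ref{want}). Section \ref{interpolating} gives explicit interpolating functions. In Sec.~\ref{global}, I turn to the closed brane and the value of $\az$. Section \ref{discussion} is a discussion.

\section{A microscopic model for the brane}
\label{model}
For local dynamics $\vU$ can be taken as constant. Points of $\E$ are $(\vx,\xi)$, with $\xi$ measured along $\vU$, and the brane is at $\xi=\lz+\z(\vx)$. I adopt the matter sector of Ref.~\cite{milgrom18} unchanged. A mass $m$ has the Lagrangian $m[\dot\vx^2/2-\fm(\xi)]$, with no inertia along $\vU$, and $\fm$ is linearized about $\lz$. Taking $\fm(\lz)=0$, and $\vU$ along the force, we have
\begin{equation}
\ddot\vx=-\grad\f,\qquad \f=-\haz\z,\qquad \haz\equiv-\fm'(\lz)>0. \label{matter}
\end{equation}
As in that work, the brane is assumed to be in equilibrium with the instantaneous distribution of masses.

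\subsection{Columns and cords}
\label{columns}
The brane is specified by the following assumptions.
\begin{enumerate}
\item
It consists of rigid columns parallel to $\vU$. Column $i$ has a fixed lateral position $\vx_i$, and a variable displacement $\z_i$ along $\vU$. A mass loads the column on which it sits.
\item
Two linked columns present to each other convex faces that, in the $\vx$ hyperplane, touch at one point. An example is two columns whose cross sections are touching balls. A frictionless sliding joint keeps them in contact; it transmits lateral forces, but no force along $\vU$. All contacts are alike.\footnote{The columns are idealized as long enough never to disengage. Different contacts of a column may be staggered along $\vU$, so I do not require that they fit side by side.}
\item
The gap in a patch around the point of contact is bridged by many cords, of equal stiffness, spread evenly over the patch. They are parallel to the link, and relaxed, when $\z_i=\z_j$. A cord of rest length $s$, stretched to length $l$, has tension $k_c\,l\,q(l/s)$. The function $q$ is continuous and nondecreasing, and for some constant $C$
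\begin{equation}
0\le q(\lambda)\le C(\lambda-1)\quad(\lambda\ge1),\qquad q(\infty)=1. \label{qcond}
\end{equation}
\item
The $\vx_i$ form a stationary, ergodic, statistically isotropic random set. No two of them are closer than some $b_1>0$, and every point of space is within some $b_2$ of one of them. Columns are linked when their Voronoi cells share a face.
\end{enumerate}
The saturated random-parking packing is an example of such a set \cite{gp13,ruf19}.

Conditions (\ref{qcond}) say only that a cord has finite stiffness at rest, and is a linear spring when greatly stretched. A Hookean spring, with tension $k_c(l-s)$, has $q=1-\lambda^{-1}$. A neo-Hookean, or rubber, cord has $q=1-\lambda^{-3}$. Cords with some fractional slack, for which $q$ vanishes on an interval, are also allowed.

Let $w(s)ds$ be the fraction of cords with rest length in $ds$. At a lateral distance $\varrho$ from the point of contact the gap is $s\propto\varrho^2$, to lowest order. The part of the patch with gap less than $s$ thus has a $(d-1)$-dimensional area $\propto s^{(d-1)/2}$, so that
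\begin{equation}
w(s)\propto s^{(d-3)/2}\qquad(s\to0). \label{derj}
\end{equation}
From now on $d=3$, unless stated otherwise. For paraboloidal faces, $w$ is constant up to the largest gap, $s_0$. For two balls of radius $R$, with cords covering a cap of half angle $\alpha$, we have exactly $\varrho^2=Rs-s^2/4$, and so
\begin{equation}
w(s)=\frac{R-s/2}{R^2\sin^2\alpha},\qquad 0\le s\le2R(1-\cos\alpha). \label{balls}
\end{equation}
I shall use only two properties, which these cases share:
\begin{equation}
w\ \hbox{is nonincreasing},\qquad 0<w(0)\equiv w(0^+)<\infty. \label{wcond}
\end{equation}

\subsection{The energy of a contact}
\label{contact}
When the columns slip by $h=\z_j-\z_i$, a cord has length $l=(s^2+h^2)^{1/2}$. The component of its tension along $\vU$ is a fraction $h/l$ of the total, namely $k_chQ(h/s)$, where $Q(t)\equiv q[(1+t^2)^{1/2}]$. Let $k$ be the sum of $k_c$ over the cords of a contact. The contact energy $V(h)$ is even, vanishes at $h=0$, and for $h>0$ obeys
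\begin{equation}
V'(h)=kh\chi(h),\qquad \chi(h)=\int_0^\infty w(s)Q(h/s)\,ds=h\int_0^\infty w(ht)Q(1/t)\,dt. \label{chi}
\end{equation}
The first form of $\chi$ shows that it is nondecreasing, and tends to 1 as $h\to\infty$. The second shows, by eq.~(\ref{wcond}), that $\chi(h)/h$ is nonincreasing. By monotone convergence,
\begin{equation}
\lim_{h\to0}\frac{\chi(h)}{h}=w(0)J,\qquad J\equiv\int_0^\infty Q(1/t)\,dt. \label{J}
\end{equation}
Here $J$ is finite, because $Q\le1$ and $Q(1/t)\le C/2t^2$. It is positive, because $Q(\infty)=1$. For Hookean cords $J=1$, and for rubber cords $J=2$. We thus have
\begin{equation}
V(h\to0)\approx\tfrac13kw(0)J|h|^3,\qquad V(h\to\infty)\approx\tfrac12kh^2. \label{Vlim}
\end{equation}
Each of these two expressions is also an upper bound on $V$ for all $h$. Furthermore, $V>0$ for $h\ne0$.

A single Hookean cord has the energy $k_c[(s^2+h^2)^{1/2}-s]^2/2$, which is analytic at $h=0$ and starts as $h^4$. The nonanalytic cubic term is produced by the sum over cords, and the cord law affects only its coefficient.

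For a general $d$, insert eq.~(\ref{derj}) in the second form of $\chi$. The integral $\int t^{(d-3)/2}Q(1/t)dt$ converges for $2\le d\le4$, and gives $V\propto|h|^{(d+3)/2}$. For $d\ge5$, Hookean cords give $V\propto h^4$, with a logarithmic factor at $d=5$. Scale invariance requires the power $d$. {\it The contact energy therefore has the scale-invariant power in three dimensions, and in no other $d\ge2$.}

I shall need three inequalities. First, for $t\ge1$ we have $\chi(h)\le\chi(th)\le t\chi(h)$. Since $V(h)=kh^2\int_0^1u\chi(u|h|)du$, this gives
\begin{equation}
t^2V(h)\le V(th)\le t^3V(h)\qquad(t\ge1). \label{V1}
\end{equation}
Second, $\Phi(u)\equiv V(u^{1/2})$ has the nondecreasing derivative $k\chi(u^{1/2})/2$. It is thus convex and, as $\Phi(0)=0$, superadditive. Put $h_\pm=(h\pm h')/2$, so that $h^2+h'^2=2(h_+^2+h_-^2)$. Then $\Phi(h^2)+\Phi(h'^2)\ge2\Phi(h_+^2+h_-^2)\ge2\Phi(h_+^2)+2\Phi(h_-^2)$, which is an inequality of Clarkson's type \cite{clarkson36}:
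\begin{equation}
V(h)+V(h')\ge2V(h_+)+2V(h_-). \label{V2}
\end{equation}
Third, the two monotonicity properties of $\chi$ make it locally Lipschitz, with $0\le h\chi'\le\chi\le1$. Hence $0\le V''\le2k$ almost everywhere, and
\begin{equation}
V(h+h')+V(h-h')-2V(h)\le2kh'^2. \label{V3}
\end{equation}

\subsection{The brane action}
\label{action}
Consider a bounded region $D$ with Lipschitz boundary, and clamp the columns in a layer of thickness $2b_2$ at its edge. If $m_i$ is the mass in the Voronoi cell of column $i$, the energy (minus the static Lagrangian) is
\begin{equation}
E=\sum_{\rm links}V(\z_j-\z_i)-\haz\sum_im_i\z_i. \label{Edisc}
\end{equation}
The network is connected and $V$ grows quadratically, so $E$ has a minimizer $\z^*$. Apply eq.~(\ref{V2}) to $\z^*$ and to any other configuration $\z$, and note that their mean has energy at least $E[\z^*]$. This gives
\begin{equation}
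E[\z]-E[\z^*]\ge2\sum_{\rm links}V[(h-h^*)/2]. \label{stable}
\end{equation}
So $\z^*$ is unique, and any departure from it, large or small, costs energy. Since $E$ is convex, there is no other equilibrium.

In a random network the columns do not follow a smooth tilt exactly; they relax about it. Relaxation can change a power law, so it has to be included. For a cube of side $L$, define
\begin{equation}
F_L(\vp)=L^{-3}\min\sum_{\rm links}V(\z_j-\z_i),\qquad \z_i=\vp\cdot\vx_i\ \hbox{in the boundary layer}. \label{cell}
\end{equation}
To take the continuum limit, scale all microscopic lengths, and also $k$, by a factor $\eta\to0$. This replaces $V(h)$ by $\eta^3V(h/\eta)$. Regard $\z$ as constant on each cell.

I use the following result of Ref.~\cite{acg11}. Let the network obey assumption 4. Let the link energy be continuous and lie between $c_1h^2-c_2$ and $c_2(h^2+1)$, for some positive $c_1,c_2$. Then, with probability one:
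\begin{itemize}
\item[(i)] $F_L(\vp)$ tends, as $L\to\infty$, to a nonrandom limit $F$, which depends only on $Z=|\vp|$.
\item[(ii)] The scaled link energies $\Gamma$-converge in $L^2(D)$ to $\int_DF(|\grad\z|)d^3x$ on the Sobolev space $H^1(D)$. This also holds with clamped boundaries, in which case sequences of bounded energy are relatively compact in $L^2(D)$.
\end{itemize}
Our $V$ meets the growth condition by eq.~(\ref{Vlim}). For square-integrable $\rho$, the load term is linear and continuous in $L^2(D)$, so it may be added without affecting the convergence. By the fundamental property of $\Gamma$-convergence, the equilibria $\z^*$ then accumulate only at minimizers of
\begin{equation}
E_0=\int_D[F(|\grad\z|)-\haz\rho\z]\,d^3x,\qquad \z=0\ \hbox{on }\partial D. \label{Econt}
\end{equation}
The theorem says nothing about the form of $F$ at small slopes. I now determine it, in four steps.

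{\it Upper bounds.} Use the trial configuration $\z_i=\vp\cdot\vx_i$. Links are no longer than $2b_2$, and their number per unit volume is bounded. The two upper bounds on $V$ then give constants $C_2,C_3$ such that
\begin{equation}
F(Z)\le C_2Z^2,\qquad F(Z)\le C_3Z^3. \label{upper}
\end{equation}

{\it Positivity.} Take $\vp$ along an edge of the cube. A generic line parallel to $\vp$ crosses a chain of linked cells that joins the two opposite boundary layers. The centers of these cells are within $b_2$ of the line, and at least $b_1$ apart. The chain thus has $n\le C'L$ links, for some constant $C'$. Its total rise is at least $ZL/2$ for large $L$. By convexity its energy is at least $nV(ZL/2n)\ge C'L\,V(Z/2C')$. Lines more than $2b_2$ apart give disjoint chains, and there is room for a number $\propto L^2$ of them. Hence $F(Z)>0$ for all $Z>0$.

{\it Convexity and smoothness.} Half the sum and half the difference of the minimizers for $\vp$ and $\vp'$ are admissible in eq.~(\ref{cell}) for $(\vp\pm\vp')/2$. So eq.~(\ref{V2}) gives
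\begin{equation}
F(|\vp|)+F(|\vp'|)\ge2F(|\vp+\vp'|/2)+2F(|\vp-\vp'|/2).
\end{equation}
With positivity and eq.~(\ref{upper}), this makes $F$ strictly convex. Next, add $\pm\vp'\cdot\vx_i$ to the minimizer for $\vp$. By eq.~(\ref{V3}), the second difference of $F$ is at most a constant times $|\vp'|^2$. A convex function with this property has no corners, and is therefore continuously differentiable.

{\it The two limits.} Multiplying all the $\z_i$ by $t$ maps the admissible configurations for $\vp$ onto those for $t\vp$. Thus eq.~(\ref{V1}) survives the minimization:
\begin{equation}
t^2F(Z)\le F(tZ)\le t^3F(Z)\qquad(t\ge1). \label{F1}
\end{equation}
It follows that $F/Z^2$ increases with increasing $Z$, and that $F/Z^3$ increases with decreasing $Z$ (both in the weak sense). Both ratios are positive, and bounded by eq.~(\ref{upper}). So the limits
\begin{equation}
K\equiv\lim_{Z\to\infty}F/Z^2,\qquad \tfrac23K\k\equiv\lim_{Z\to0}F/Z^3 \label{Kk}
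\end{equation}
exist, and are finite and positive. This is eq.~(\ref{want}). The limits may be differentiated: the convex functions $t^{-3}F(tZ)$ converge pointwise, as $t\to0$, to a differentiable function, so their derivatives converge too. The same applies to $t^{-2}F(tZ)$ as $t\to\infty$. Thus $F'\approx2K\k Z^2$ for small $Z$, and $F'\approx2KZ$ for large $Z$.

Since $F$ is strictly convex, $E_0$ has only one minimizer, and the discrete equilibria converge to it. Its Euler-Lagrange equation is $\div(Z^{-1}F'\grad\z)=-\haz\rho$. With $\f=-\haz\z$, this is eq.~(\ref{aqual}), where
\begin{equation}
G=\frac{\haz^2}{8\pi K},\qquad \az=\frac{\haz}{\k},\qquad \mu(x)=\left[\frac{F'(Z)}{2KZ}\right]_{Z=x/\k}. \label{ident}
\end{equation}

To summarize: {\it Under assumptions 1--4 and conditions (\ref{wcond}), the brane has a unique, stable equilibrium for every square-integrable mass distribution in $D$. As the microstructure is refined, the potential converges in $L^2(D)$, with probability one, to the finite-energy solution of the AQUAL equation that vanishes on $\partial D$. The function $\mu$ is continuous, $x\mu(x)$ is strictly increasing, $\mu(x)/x\to1$ as $x\to0$, and $\mu\to1$ as $x\to\infty$.}

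\section{The interpolating function}
\label{interpolating}
\subsection{Networks with many links}
For a general network $\mu$ is given by eq.~(\ref{cell}). It can be found explicitly if, instead of assumption 4, the columns form a Bravais lattice, each being linked to those at $\pm\ve_a$. Under a uniform tilt the forces from opposite links cancel. The tilt is then an equilibrium and, by convexity, the minimizer. So $F=v^{-1}\sum_aV(\ve_a\cdot\vp)$ exactly, with $v$ the volume per column.

Now let the links have length $b$, and let their directions become numerous and evenly spread, as for the lattice vectors in a thin shell of large radius.\footnote{Even twelve links come close to this. For balls in a face-centered cubic packing, the quadratic limit is exactly isotropic. The cubic coefficient, $\sum_a|\ve_a\cdot\vp|^3$, is $0.94$, $1$, and $1.09$ times its angular mean along the $[100]$, $[110]$, and $[111]$ directions.} With $n$ links per unit volume, $F(Z)=n\int_0^1V(bZu)du$. Equations (\ref{chi}), (\ref{J}), and (\ref{ident}) then give
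\begin{equation}
K=\tfrac16nkb^2,\qquad \k=\tfrac34Jb\,w(0),\qquad \mu=3\int_0^1u^2\chi(bZu)\,du. \label{affine}
\end{equation}

Take paraboloidal faces, and put $y=h/s_0$ and $z=bZ/s_0$, so that $x=3Jz/4$. For Hookean cords,
$$\chi=1-\int_0^1\frac{t\,dt}{(t^2+y^2)^{1/2}}=1+y-(1+y^2)^{1/2},$$
and so
\begin{equation}
\mu_H=1+\frac{3z}{4}-\frac{3}{8z^3}\left[z(1+2z^2)(1+z^2)^{1/2}-\sinh^{-1}z\right],\qquad z=\frac{4x}{3}. \label{muH}
\end{equation}
For rubber cords,
$$\chi=1-\int_0^1\frac{t^3\,dt}{(t^2+y^2)^{3/2}}=1+2y-\frac{1+2y^2}{(1+y^2)^{1/2}},$$
and so
\begin{equation}
\mu_R=1+\frac{3z}{2}-\frac{3}{4z^3}\left[z(2z^2-1)(1+z^2)^{1/2}+\sinh^{-1}z\right],\qquad z=\frac{2x}{3}. \label{muR}
\end{equation}
Neither function has a free parameter. Their values at $x=1$ are $0.57$ and $0.64$. These lie between the values, $0.50$ and $0.71$, of the commonly used $x/(1+x)$ and $x/(1+x^2)^{1/2}$.

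At large $x$,
\begin{equation}
1-\mu_H\approx\frac{9}{16x},\qquad 1-\mu_R\approx\frac{81}{32x^3}\left(\ln\frac{4x}{3}-\frac34\right).
\end{equation}
The first implies a constant anomalous acceleration, $9\az/16$, in the Solar System, which planetary motions exclude \cite{sj06}. The second implies only about $10^{-18}\,{\rm cm\,s^{-2}}$ at Saturn.

Some predictions of eq.~(\ref{affine}) hold for every cord law. The monotonicity properties of $\chi$ give $\mu\le\min(1,x)$ and $0\le d\ln\mu/d\ln x\le1$. Also, $(bZ)^3(1-\mu)=3\int_0^{bZ}h^2[1-\chi(h)]dh$ is nondecreasing. Newton's law is thus never approached faster than as $x^{-3}$, because links nearly perpendicular to the field remain soft.

\subsection{Imperfections}
\label{imperfect}
Small imperfections restrict the range of the DML but do not remove it. In each of the following cases $\chi$ changes by at most some $\Delta$, uniformly in $h$.

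(a) Suppose that there are only $N$ cords per contact, one in each of $N$ intervals of $s$ that have equal weight. Since $Q(h/s)$ is monotonic in $s$, and lies between 0 and 1, we have $\Delta=1/N$.

(b) Suppose that the cords are prestretched by a factor $1+\delta$. Then $q(\lambda)$ becomes $q[(1+\delta)\lambda]$. This gives $\Delta=\delta$ for Hookean cords, and $\Delta=3\delta$ for rubber. Fractional slack, as opposed to prestretch, leaves us within the class (\ref{qcond}).

(c) Suppose that the faces miss each other by $s_*$, so that every rest length increases by $s_*$. The change in $\chi$ is at most $w(0)\int_0^\infty\{Q(h/s)-Q[h/(s+s_*)]\}ds$. Hence $\Delta=w(0)s_*$.

By eq.~(\ref{affine}), $\mu$ also changes by at most $\Delta$. The DML therefore holds for $\Delta\ll x\ll1$.

\section{Global considerations}
\label{global}
Now close the brane into a three-sphere of radius $\lz$, with $\vU$ radial and $\xi$ the distance from the center. As in Ref.~\cite{milgrom18}, I work here with the coarse-grained energy, and for $|\z|\ll\lz$. This section relies on additional assumptions, and the results above do not depend on it.

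\subsection{Balance of the brane}
Allow the columns some lateral elasticity, so that the brane can carry a tension $T$. Because the joints transmit no force along $\vU$, the associated energy $W(\xi)$ does not depend on the slope. I take the cords to be relaxed at the equilibrium radius. With $\sigma$ the density of the brane,
\begin{equation}
E=\int\left[F(|\grad\z|)+W(\xi)+(\sigma+\rho)\fm(\xi)\right]dV, \label{closed}
\end{equation}
where the integral is over the sphere of radius $\lz$. For $W=T(\xi/\lz)^3$ and $\rho\ll\sigma$, balance requires $\haz=3T/\sigma\lz$. If $\fm$ is convex, $E$ is strictly convex, and the equilibrium is unique and stable.\footnote{Curvature adds two small terms to the local dynamics. The cords are strained by $\sim\z/\lz$, which is like imperfection (b). There is also a restoring force density $\sim T\z/\lz^2$. By an order-of-magnitude estimate, this is negligible around a mass $M$ at radii $r^3\ll(K/T)(MG/\az)^{1/2}\lz^2$.}

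In Ref.~\cite{milgrom18}, $T/\sigma$ is identified with the squared speed of small brane perturbations, and hence with $c^2$. That argument is not available once $F$ has the DML form. Give the brane an inertial density $\sigma$, and linearize about the empty sphere. As $F$ has no quadratic term,
\begin{equation}
\sigma\ddot\z=-[W''(\lz)+\sigma\fm''(\lz)]\z .
\end{equation}
The frequency is independent of wavelength, so small perturbations do not propagate. This is true of any brane that obeys eq.~(\ref{want}). The speed of light has to enter in another way.

\subsection{Light and the value of $\az$}
Assume that light, like matter, is confined to the brane and is insensitive to displacement along $\vU$. Assume also that it moves laterally in $\E$ with speed $c$, and does not couple to $\fm$.\footnote{If, instead, $\fm$ acts as a gravitational redshift in $\E$, so that the speed is $c(1+\fm/c^2)$, the same calculation gives $\haz=c^2/\lz$.} A step $d\vx$ on the reference sphere has lateral length $(\xi/\lz)|d\vx|$. Light therefore sees the refractive index
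\begin{equation}
\frac{\xi}{\lz}=1+\frac{\z}{\lz}=1-\frac{\f}{\haz\lz}.
\end{equation}
In a metric theory with post-Newtonian parameter $\gamma$, the index is $1-(1+\gamma)\f/c^2$. So the brane bends and delays light as if
\begin{equation}
1+\gamma=\frac{c^2}{\haz\lz}. \label{gamma}
\end{equation}
The measured value is $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{bertotti03}, which fixes $\haz=c^2/2\lz$.

This is a calibration, not a prediction of $\gamma$. But eq.~(\ref{gamma}) does not involve the slope. Once it is satisfied in the Solar System, galaxies lens as they would in general relativity with the full MOND potential $\f$. {\it In this picture, the proximity of $\haz$ to $c^2/\lz$ is the same fact as the observed strength of light bending.}

Combining this with eqs.~(\ref{ident}) and (\ref{affine}), we get
\begin{equation}
\az=\frac{c^2}{2\k\lz}=\frac{2}{3Jb\,w(0)}\,\frac{c^2}{\lz}. \label{a0}
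\end{equation}
The stiffness of the cords and the size of the columns have dropped out; only the shape of the contacts and the cord law remain. A gap cannot be longer than its link, so $bw(0)\ge1$, and $\az\le2c^2/3J\lz$. For touching balls, $b=2R$, and eq.~(\ref{balls}) gives
\begin{equation}
\frac{\az\lz}{c^2}=\frac{\sin^2\alpha}{3J}.
\end{equation}
When the cords cover whole hemispheres, this is $1/3$ for Hookean cords and $1/6$ for rubber. If $\lz$ is identified with the de Sitter radius, as in Ref.~\cite{milgrom18}, the observed value is about $0.2$. The order of magnitude is a result of the model; the precise coefficient clearly depends on its details.

\section{Discussion}
\label{discussion}
Beyond the matter sector of Ref.~\cite{milgrom18}, the essential inputs are these: (a) The brane is granular, and its grains stay aligned with $\vU$ and slide along it. (b) They touch at points, with curved faces. (c) They are tied by cords that are not under tension on the flat brane. (d) The stiffness of the cords per unit area stays finite and nonzero as the gap closes, as it does when the compliance resides in their anchors. The last assumption matters. A uniform elastic filler, whose stiffness per unit area goes as $1/s$, would not give the cubic law.

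The outputs are these: (a) The energy has no quadratic term at small slopes, because relaxed cords have no transverse stiffness. No cancellation between competing terms is needed. (b) The DML power is 3 for all the cord laws and networks considered, and its scale invariance is traced to the three dimensions of space. (c) The Newtonian limit, and the transition to it, come from the same cords. (d) The equilibrium is a unique energy minimum, and obeys AQUAL for sources of any shape. (e) $\mu(x)$ and $\az/\haz$ can be calculated.

Several problems remain. The model is a mechanical one, and I do not claim that space is literally made in this way. The absence of inertia along $\vU$ is still assumed, as is the instantaneous response of the brane. The treatment is classical: thermal or zero-point motion would stretch the cords and generate some stiffness at small slopes. I have not shown that this can be kept small with columns finer than the scales on which Newton's law has been tested. Like AQUAL with other gradual interpolating functions, the model faces the Cassini bound on the Solar System quadrupole \cite{hees16,desmond24}, which a rapidly decaying tail does not by itself satisfy. Finally, Sec.~\ref{global} accounts for light bending, but not for gravitomagnetism, gravitational waves, or cosmic expansion. These call for a space-time brane, whose nonrelativistic energy function could now be derived along the present lines.

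\end{document}
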